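# Recognizing 1-Plane and Optimal Right-Angle-Crossing Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A right-angle-crossing (RAC) drawing is a straight-line drawing in which crossing edges are perpendicular. Deciding whether a graph has one is ∃ℝ-complete, even if the topology of the drawing is prescribed. Eades and Liotta proved that optimal RAC graphs, those with the maximum number $4n-10$ of edges, are 1-planar. They asked how hard these graphs are to recognize, and which 1-planar graphs have RAC drawings. We settle the first question with an $O(n^2)$-time algorithm. We settle the second for a prescribed embedding: a 1-plane graph can be redrawn as a RAC drawing if and only if it avoids six configurations, and this can be tested in linear time.

## 1 Introduction

Graph drawing beyond planarity deals with drawings whose crossings obey local rules [11]. Two central classes are the *1-planar graphs*, which can be drawn with at most one crossing per edge, and the *RAC graphs*, which have straight-line drawings with only right-angle crossings. Didimo, Eades and Liotta [10] showed that a RAC graph on $n\ge4$ vertices has at most $4n-10$ edges. Graphs attaining this bound are called *optimal*, or maximally dense. Recognizing RAC graphs is NP-hard [1], and it is ∃ℝ-complete even when the drawing is given up to isomorphism [19].

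Eades and Liotta [13] proved that optimal RAC graphs are 1-planar, while some 1-planar graphs with $4n-10$ edges are not RAC. They asked whether optimal RAC graphs are as hard to recognize as general ones, and for a characterization of the 1-planar graphs with RAC drawings.

Such drawings exist for outer-1-plane graphs [9], for IC-planar graphs [5] and, by circle packing, for a 3-connected plane graph overlaid with its dual minus the outer vertex [6]. They need not exist for NIC-planar graphs [2], and deciding whether a graph has a 1-planar RAC drawing is NP-hard [3]. Without the condition on angles, the embedded problem is solved: Thomassen [20] showed that two configurations are the only obstacles to straightening a 1-plane graph, and these can be detected in linear time [15].

Optimal graphs can be recognized in linear time in the 1-planar case [4] and in the simple 2-planar case [14]. The latter algorithm, by Förster, Kaufmann and Raftopoulou, is our starting point. It discards the edges whose endpoints have few common neighbors. Apart from one small exceptional configuration, what remains is planar and 3-connected, and its unique embedding guides the reinsertion of the discarded edges.

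**Our contribution.** We show that this method recovers the embedding of an optimal RAC graph. One must then decide whether the embedding can be drawn with right angles, and we solve this problem for all 1-plane graphs. The only obstacles are cycles through at most four vertices that violate the angle sum of a polygon (Theorem 1). They can be detected in linear time (Theorem 2), so recognizing graphs with 1-planar RAC drawings is in NP. Together, the two parts recognize optimal RAC graphs in $O(n^2)$ time (Theorem 3).

The geometric proof starts from Thurston's circle patterns [21]. These collapse inside certain separating cycles even when a RAC drawing exists. We therefore use different patterns inside and outside such a cycle and perturb them until they fit. Our algorithms report embeddings, not coordinates. For non-optimal graphs, we do not treat RAC drawings with several crossings on an edge.

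**Paper organization.** Section 2 introduces the forbidden configurations, and Section 3 proves that they are the only obstacles. Section 4 recovers the embedding of an optimal RAC graph. Section 5 contains the algorithms and Section 6 some open problems. Statements marked $(\ast)$ are proved in the appendix.

## 2 Preliminaries

We write $N(u,v)$ for the set of common neighbors of $u$ and $v$. A *1-plane graph* is a simple graph drawn in the plane so that every edge is crossed at most once and adjacent edges do not cross. Two drawings are *equivalent* if a homeomorphism of the plane maps one to the other. The *planarization* of a drawing turns each crossing into a node of degree four. Its bounded faces are called *cells*.

Let $C$ be a cycle in the planarization of a 1-plane graph. A crossing on $C$ is *convex*, *straight* or *reflex* if zero, one or two of its four half-edges lie inside $C$, respectively. The *type* of $C$ is $(a,p,q)$, where $a$ counts its vertices, $p$ its convex crossings and $q$ its reflex crossings. We call $C$ *bad* if
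$$2a+p-q\le 4 .$$
Crossings are never consecutive on $C$, so $p+q\le a$. This leaves six bad types:
$$(2,0,1),\quad(2,0,2),\quad(2,1,1),\quad(3,0,2),\quad(3,0,3),\quad(4,0,4).$$
The first two are Thomassen's configurations.

**Property 2.1.** *A RAC drawing with at most one crossing per edge has no bad cycle.*

*Proof.* A cycle of type $(a,p,q)$ is drawn as a simple polygon. Its interior angles at the $a$ vertices are positive and sum to $(2a+p-q-4)\pi/2$. ∎

A *frame* is a loopless plane multigraph with a set of edge-disjoint bounded faces, called *kites*, each bounded by a 4-cycle. Edges on no kite are *plain*. The side of an edge that faces a kite is *marked*. For a cycle $Z$, let $\mathrm{in}(Z)$ and $\mathrm{out}(Z)$ count the marks on the inner and outer sides of its edges. The frame is *admissible* if every cycle $Z$ of length at most four that does not bound a kite satisfies
$$2|Z|+\mathrm{out}(Z)-\mathrm{in}(Z)>4. \tag{1}$$
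In particular, every 2-cycle of an admissible frame has an outer mark and no inner mark.

The *frame of a 1-plane graph* keeps the uncrossed edges as plain edges. It replaces each pair of crossing edges by a thin kite on their four endpoints, whose sides run along the half-edges.

**Lemma 2.1.** *The frame of a 1-plane graph without bad cycles is admissible.*

*Proof.* Suppose that $Z$ violates (1). If no two of its edges lie on the same kite, pull each kite edge onto its crossing. This gives a bad cycle of type $(|Z|,\mathrm{out}(Z),\mathrm{in}(Z))$. In particular, (1) holds for all 2-cycles.

In the remaining case $|Z|\ge3$, which forces $\mathrm{out}(Z)=0$, and some kite $K$ inside $Z$ shares at least two edges with $Z$. If $K$ contains four vertices of $Z$, then $\mathrm{in}(Z)=4$ and the cyclic orders of $K$ and $Z$ agree. An edge of $Z$ not on $K$ would form, with the parallel edge of $K$, a 2-cycle with an inner mark. Hence $Z$ bounds $K$.

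Otherwise $K$ shares exactly a path $u,v,u'$ with $Z$. No other kite shares two edges with $Z$, as it would have the same diagonal $uu'$. Replace this path by the crossed edge $uu'$, which lowers both $2|Z|$ and $\mathrm{in}(Z)$ by two. Pulling the other kite edges onto their crossings again gives a bad cycle. ∎

Convex polygons are always strictly convex below. A quadrilateral is *orthodiagonal* if it is convex and its diagonals are perpendicular. The *defect* of a convex quadrilateral $v_1v_2v_3v_4$ at the edge $v_1v_2$ is
$$d=|v_1v_2|^2-|v_2v_3|^2+|v_3v_4|^2-|v_4v_1|^2 .$$
Let $\varphi$ be the angle between the diagonals that faces $v_1v_2$, and let $\lambda=|v_2v_3|/|v_3v_4|$.

**Property 2.2.** *We have $d=-2|v_1v_3||v_2v_4|\cos\varphi$. Among convex quadrilaterals with four given angles, $\lambda$ determines the quadrilateral up to similarity, and $\varphi$ is strictly decreasing in $\lambda$.*

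*Proof.* The formula follows from the law of cosines in the four triangles cut out by the diagonals. For the second part, fix $v_3$ and $v_4$. The only remaining freedom is to translate the line $v_1v_2$. Moving it outwards increases $\lambda$, $\angle v_3v_4v_2$ and $\angle v_4v_3v_1$, and these two angles sum to $\pi-\varphi$. ∎

## 3 The Six Configurations

In this section, we draw every 1-plane graph whose frame is admissible. We begin with *maps*, by which we mean simple plane graphs in which every face, including the outer one, is bounded by a 3-cycle or a 4-cycle.

Give each edge of a map a *weight* $\theta\in[0,\pi/2]$, with weight $\pi/2$ on all edges of inner quadrilaterals. For positive radii $r=(r_v)$ with $\sum_v r_v=1$, define edge lengths by
$$\ell_{uv}^2=r_u^2+r_v^2+2r_ur_v\cos\theta_{uv}. \tag{2}$$
Since $\max(r_u,r_v)<\ell_{uv}\le r_u+r_v$, each triangular face becomes a Euclidean triangle. Each quadrilateral face becomes the orthodiagonal quadrilateral whose corner $v$ has distance $r_v$ from the crossing of the diagonals.

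Let $\Theta_v(r)$ be the sum of the angles at $v$ in the inner faces. The total $\sum_v\Theta_v(r)$ is constant, so $\Theta$ maps the open simplex of radii into a hyperplane of the same dimension.

**Lemma 3.1** $(\ast)$**.** *Consider a weighted map with outer cycle $Z$. The function $\Theta$ is injective, and in a triangular face the angle opposite an edge of weight $\pi/2$ is always acute. Further, let $\alpha_v\in(0,\pi)$, for $v\in Z$, have sum $(|Z|-2)\pi$, and assume that*

1. *every cycle of length $k\in\{3,4\}$ with a vertex in its interior has total weight less than $(k-2)\pi$,*
2. *every chord of $Z$ has weight $0$, and*
3. *$\alpha_u+\alpha_v>\theta_{uv}$ for every edge $uv$ of $Z$.*

*Then some $r$ has $\Theta_v(r)=\alpha_v$ on $Z$ and $\Theta_v(r)=2\pi$ at all other vertices.*

The proof is Thurston's continuity argument [21], see also [18, 8], adapted to quadrilateral faces and prescribed boundary angles.

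**Observation 3.1.** *Suppose that the inner faces of a map are given as convex polygons with matching edge lengths, and that their angle sums are as in Lemma 3.1. Then they form a plane straight-line drawing whose boundary is a convex polygon with angles $\alpha_v$.*

Indeed, laying out the faces gives an orientation-preserving local homeomorphism from a disk to the plane. Its boundary turns left by $2\pi$ in total, so it is a convex polygon, and every interior point is covered exactly once.

A *marked map* is a map with marks on some sides of edges, such that no side facing the outer face is marked and every side facing an inner quadrilateral is marked. We also require:

- **M.1** Every 3-cycle with at least two inner marks bounds an inner face.
- **M.2** Every 4-cycle with four inner marks bounds an inner face.

A plane straight-line drawing of a marked map is *good* if all inner quadrilaterals are orthodiagonal and, in every inner triangle, each angle opposite a marked side is acute.

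A set of quadrilaterals, with corners labeled by a 4-cycle containing the edge $e$, is *ample at $e$* if every orthodiagonal quadrilateral has a neighborhood in which all quadrilaterals with positive defect at $e$ belong to the set.

**Lemma 3.2.** *Let $M$ be a marked map with outer cycle $Z$.*

*(a) If $|Z|=3$, then every triangle whose angles opposite the marked edges of $Z$ are acute bounds a good drawing of $M$.*

*(b) If $|Z|=4$, no chord of $Z$ carries a mark, and $e$ is an unmarked edge of $Z$, then the set of boundaries of good drawings of $M$ is ample at $e$.*

*Proof.* We use induction on the number of inner faces. A single inner face occurs only in (a), where the claim is trivial. Otherwise, in (a), at most one edge of $Z$ is marked, by M.1.

*Weights.* Give weight $\pi/2$ to every edge with a mark on at least one side, and weight $0$ to all others. In (b), change the weights on $Z$: the edge $e=v_1v_2$ gets $\pi/2-\delta$, for a parameter $\delta\in(0,\pi/2)$, and the other three edges get $\pi/2$.

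Call a 3-cycle *heavy* if at least two of its edges have weight $\pi/2$, and a 4-cycle *heavy* if all four do. The cycle $Z$ is not heavy. As long as a heavy 3-cycle has vertices in its interior, delete them. Afterwards, do the same for heavy 4-cycles. Let $M'$ be the resulting map, and call its faces from which vertices were deleted *holes*.

All inner quadrilaterals of $M'$ are heavy. A quadrilateral hole has no inner chord in $M$, since such a chord would split it into two heavy 3-cycles, which were emptied first. By M.2, we can choose in each quadrilateral hole a *free edge*, one without an inner mark.

*Unperturbed drawings.* The map $M'$ satisfies conditions 1 and 2 of Lemma 3.1. In (a), let $\alpha$ consist of the angles of the given triangle. Then condition 3 holds by assumption.

In (b), fix an orthodiagonal quadrilateral $Q_0$. Any two consecutive angles of $Q_0$ sum to more than $\pi/2$, so condition 3 holds for the angles $\alpha$ of every nearby quadrilateral. Lemma 3.1 and Observation 3.1 give a drawing of $M'$ whose boundary $Q(\alpha,\delta)$ has angles $\alpha$. By invariance of domain, the injective function $(r,\delta)\mapsto(\Theta,\delta)$ is a homeomorphism onto an open set. Hence the drawing depends continuously on $\alpha$ and $\delta$.

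By (2), the defect of $Q(\alpha,\delta)$ at $e$ is $2r_{v_1}r_{v_2}\sin\delta$, which is positive and at most $\ell_e^2\sin\delta$. The diagonals have lengths at least $\ell_e\sin\alpha_{v_1}$ and $\ell_e\sin\alpha_{v_2}$. By Property 2.2, their angle satisfies
$$\varphi(\alpha,\delta)>\pi/2\qquad\text{and}\qquad \lim_{\delta\to0}\varphi(\alpha,\delta)=\pi/2 .$$

Let $Q$ have positive defect at $e$, and let $\alpha$ be its angles. If $Q$ is close enough to $Q_0$, continuity gives $\pi/2<\varphi(Q)<\varphi(\alpha,\pi/4)$. We show that every such $Q$ bounds a good drawing. Choose $\delta_1<\pi/4$ with $\varphi(\alpha,\delta_1)<\varphi(Q)$. By Property 2.2,
$$\lambda\bigl(Q(\alpha,\pi/4)\bigr)<\lambda(Q)<\lambda\bigl(Q(\alpha,\delta_1)\bigr). \tag{3}$$

*Perturbation.* Choose a real number $c_g$ for every edge $g$ of $M'$ as follows. Around a quadrilateral hole, the alternating sum starting with the free edge is $1$. Around every other inner quadrilateral, it is $0$. Such numbers exist: root a spanning tree of the dual at the outer face, process it from the leaves, and let each quadrilateral adjust the edge towards its parent.

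For $\varepsilon\ge0$, add $\varepsilon c_g$ to each squared length $\ell_g^2$. Rebuild each triangle from its new side lengths. Rebuild each quadrilateral from its new side lengths and the old length of one fixed diagonal. For parameters in a compact set and small $\varepsilon$, all faces remain convex and vary continuously. Each quadrilateral hole now has defect $\varepsilon$ at its free edge, and all other inner quadrilaterals remain orthodiagonal.

Let $\Theta^\varepsilon$ be the new vector of angle sums. In (b), let $\lambda^\varepsilon$ be the ratio $\lambda$ computed from the new lengths on $Z$. Let $\Theta^*$ be the desired vector, equal to $\alpha$ on $Z$ and to $2\pi$ elsewhere. We use $\Theta^0$ in place of $r$ as a coordinate, and let it range over a small closed box $B$ centered at $\Theta^*$ in the hyperplane.

In (a), consider the function $\Theta^\varepsilon-\Theta^*$ on $B$. In (b), consider
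$$\bigl(\Theta^\varepsilon-\Theta^*,\ \lambda^\varepsilon-\lambda(Q)\bigr)\quad\text{on}\quad B\times[\delta_1,\pi/4].$$
For $\varepsilon=0$, each coordinate has strictly opposite signs on the corresponding two facets. For the last coordinate in (b), this follows from (3) if $B$ is small. The signs persist for small $\varepsilon>0$, so the function has a zero by the Poincaré–Miranda theorem. By Observation 3.1 and Property 2.2, this zero is a drawing of $M'$ whose boundary is similar to the prescribed one.

*Filling the holes.* Let $\varepsilon\to0$ along a sequence for which these zeros converge. Each face tends to a face of an unperturbed pattern. Thus each quadrilateral hole tends to an orthodiagonal quadrilateral while keeping positive defect at its free edge. In each triangle, the angles opposite marked sides tend to acute angles, by Lemma 3.1.

The part of $M$ in a hole, with the marks inside the hole, is a marked map with fewer faces. For a sufficiently small $\varepsilon$ in the sequence, induction therefore fills all holes with good drawings. ∎

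In a general RAC drawing, the convex hull of two crossing edges may contain other parts of the graph. The next lemma deals with this.

**Lemma 3.3.** *Let $H$ be an admissible frame whose outer face is bounded by a 4-cycle $Z$. Let $s\in Z$ have degree two and only plain edges, let $e$ be one of them, and assume that no kite edge joins the neighbors of $s$. Let $\Gamma$ consist of all vertices, the cycle $Z$, the plain edges, and two crossing diagonals in every kite. Then the set of boundaries of RAC drawings equivalent to $\Gamma$ is ample at $e$.*

*Proof.* We use induction on the number of kites. We first turn $H$ into a marked map.

Two 2-cycles on different vertex pairs have nested or disjoint interiors. Collapse each outermost 2-cycle, together with its interior, to a single *thick edge* that keeps the outer marks. The resulting graph $H_1$ is simple. A cycle of $H_1$ *lifts* to $H$ by choosing, for each thick edge, the parallel edge on the inner side. The lift has the same inner marks, and the chosen parallel edges have no outer marks.

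Apply (1) to the lifts. A 4-cycle of $H_1$ with four inner marks bounds a kite. A 3-cycle $uvw$ with at least two inner marks has exactly two, say on $uw$ and $vw$, and $uv$ is then a kite edge that is not thick and has its mark outside. We call such a cycle a *pocket* with *mouth* $uv$. Pockets have nested or disjoint interiors, because $H_1$ is simple.

Delete the interior of each outermost pocket, but keep its two marks. Triangulate all inner faces other than kites and pockets, so that the graph stays simple and every new edge has a new endpoint. A cycle through a new vertex has two unmarked edges, so the result is a marked map $M$. The edge $e$ and all chords of $Z$ are unmarked. By Lemma 3.2(b), it suffices to turn a good drawing of $M$ into a drawing equivalent to $\Gamma$ with the same boundary.

On each marked side erect a *guard*, an isosceles triangle with base angles $\gamma$. Choose $\gamma>0$ smaller than all angles between a side and a diagonal of a kite. The angles $\alpha_u,\alpha_v$ of a pocket at its mouth are acute, so we may also assume that they lie in $(2\gamma,\pi/2-2\gamma)$.

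*Pockets.* For a pocket $uvw$, place a new vertex $s'$ on the extension of the altitude from $w$, in the interior of the guard of the mouth. The quadrilateral $us'vw$ is orthodiagonal. Take the lifted pocket with its interior in $H$, and replace the mouth by the plain path $u,s',v$. This frame has fewer kites and satisfies the hypotheses of the lemma. After a small shift of $s'$ parallel to $uv$, induction draws it inside $us'vw$.

We claim that this drawing avoids the two guards inside the pocket. The cells along $uw$ and $vw$ are right triangles with these hypotenuses. Let $\beta_u$ and $\beta_v$ be their angles at $u$ and $v$. Then $\beta_u\le\alpha_u+\gamma$ and $\beta_v\le\alpha_v+\gamma$. The two cells do not overlap at $w$, so
$$(\pi/2-\beta_u)+(\pi/2-\beta_v)\le\pi-\alpha_u-\alpha_v .$$
Hence $|\beta_u-\alpha_u|\le\gamma$ and $|\beta_v-\alpha_v|\le\gamma$. All four acute angles of the two cells exceed $\gamma$, which proves the claim.

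*Thick edges.* For a thick edge $uv$ of $M$, take its 2-cycle with its interior and remove the kite edges of the 2-cycle. Surround the rest by a plain cycle $u,s',v,s''$. No kite edge joins $u$ and $v$ in this frame, since it would have given a 2-cycle of $H$ an inner mark. So the frame satisfies the hypotheses of the lemma, and it has fewer kites. By induction, we draw it in a slight perturbation of a thin rhombus with diagonal $uv$.

On a marked side of $uv$, the drawing stays in the guard. On an unmarked side, the edge of the 2-cycle is plain and is drawn as the segment $uv$, so only the auxiliary path lies there.

Finally, erase all auxiliary vertices and edges, and all kite edges not on $Z$. The drawings of kites and pockets avoid the guards inside them. Each guard is used by at most one mouth or thick edge. Hence no new crossings arise, and every piece returns to the place that it has in $\Gamma$. ∎

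**Theorem 1.** *The following are equivalent for a 1-plane graph $G$:*

1. *$G$ is equivalent to a RAC drawing.*
2. *$G$ has no bad cycle.*
3. *The frame of $G$ is admissible.*

*Proof.* Property 2.1 and Lemma 2.1 give the implications from 1 to 2 and from 2 to 3. If the frame is admissible, surround it by a new plain 4-cycle, apply Lemma 3.3, and erase that cycle. ∎

## 4 Identifying Facial 4-Cliques

Let $G$ be an optimal RAC graph with $n\ge8$ vertices, and fix a RAC drawing $D$ of it. The following structure is essentially due to Eades and Liotta [13]. We include a proof for completeness.

**Lemma 4.1** $(\ast)$**.** *The uncrossed edges of $D$ form a 3-connected spanning plane graph $R$. Its outer face and exactly three inner faces are triangles. All other faces are orthodiagonal quadrilaterals, and the crossed edges are exactly their diagonals.*

We call these quadrilaterals *facial 4-cliques*. Replacing edges of $R$ by the parallel kite edges and applying (1) gives two further facts.

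**Property 4.1.** *If a 3-cycle of $R$ has a vertex in its interior, then two of its edges lie on distinct triangular faces inside it. A 4-cycle of $R$ that encloses no triangular face bounds a face.*

Let $abc$ be the outer triangle. By Property 4.1, we may assume that $acx$ and $bcy$ are inner faces. Let $T$ be the third inner triangle. We have $x\ne y$: otherwise $abx$ encloses only one triangle, hence no vertex, and $n=4$. Likewise, if $T$ contains $ab$, then its third vertex differs from $x$ and $y$.

Delete from $R$ every outer edge that lies on an inner triangle. Then join a new vertex $o$ in the outer face to $a$, $b$ and $c$. The result is a map $P$. Every edge of $G$ is an edge of $P$ or a diagonal of a face of $P$.

**Lemma 4.2.** *Every cycle of length at most four in $P$ bounds a face.*

*Proof.* A cycle avoiding $o$ encloses at most one triangular face, and the number of enclosed triangles has the parity of its length. By Property 4.1, it bounds a face. The only possible 3-cycle through $o$ is the face $oab$.

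A 4-cycle through $o$ has the form $o,u,v,w$, where $uw$ is an outer edge of $R$. If $uw$ belongs to $P$, then $uvw$ is a face, so $uw$ would have been deleted. Hence $uw$ lies on an inner triangle $uwz$ of $R$. If $v\ne z$, then $u,v,w,z$ bounds a facial 4-clique with diagonal $uw$, although $uw$ is uncrossed. So $v=z$, and the cycle bounds a face of $P$. ∎

Following [14], with a different threshold, we call an edge $uv$ *clearly crossing* if $|N(u,v)|\le3$ and *potentially planar* otherwise. An edge of $R$ between two facial 4-cliques is potentially planar. Thus a clearly crossing edge is crossed in $D$ unless it lies on one of the four triangular faces.

**Lemma 4.3.** *No two potentially planar edges cross in $D$.*

*Proof.* Suppose that both diagonals of a facial 4-clique $(u,v,u',v')$ are potentially planar. Then, outside this clique, there are distinct $w_1,w_2\in N(u,u')$ and distinct $z_1,z_2\in N(v,v')$.

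Let $w\in\{w_1,w_2\}$, and choose $z\in\{z_1,z_2\}$ with $z\ne w$. The vertex-disjoint triangles $uu'w$ and $vv'z$ cross once in the clique, so they cross again. Up to symmetry, $uw$ crosses $vz$, and so $(u,v,w,z)$ is a face of $P$. Since $u'w$ is an edge of $G$, the path $u',v,w$ lies on a cycle of length at most four in $P$. By Lemma 4.2, it lies on a face. Hence $u$, $u'$ and $w$ are pairwise consecutive around $v$, so they are its only neighbors in $P$.

Applying this to both $w_1$ and $w_2$ shows that $v$ and $v'$ have degree three in $P$. By symmetry, so do $u$ and $u'$. Going around the clique, consecutive third neighbors are equal or adjacent. They form either a single edge or a cycle of length at most four, which bounds a face. Therefore $P$ has at most eight vertices, contradicting $n\ge8$. ∎

Next, we locate the triangular faces. Let $S$ consist of $a$, $b$, $c$ and all vertices of odd degree in $G$.

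**Lemma 4.4.** *We have $|S|\le8$. Every vertex on a triangular face of $R$ belongs to $S$ or has three neighbors in $S$. Any three vertices of $G$ have at most ten common neighbors.*

*Proof.* If $v$ lies on $t(v)$ triangular faces, then $\deg_G(v)=2\deg_R(v)-t(v)$. So $S\subseteq\{a,b,c,x,y\}\cup T$.

A vertex outside $S$ that lies on a triangular face lies on two of them. Up to symmetry, it is $x$ and belongs to $T$. Let $z$ be a vertex of $T$ other than $a$, $c$ and $x$. If $z=y$, then $cxy$ and $axyb$ are faces by Lemma 4.2, so $n=5$. Hence $z=b$ or $t(z)=1$. In both cases, $x$ has the three neighbors $a,c,z$ in $S$.

Finally, a drawing of $K_{3,m}$ contained in $D$ has at most $3m/2$ crossings. Each of its $\binom m3$ copies of $K_{3,3}$ contains a crossing, and each crossing lies in $m-2$ copies. Thus $m(m-1)/6\le3m/2$, that is, $m\le10$. ∎

Let $G_p$ consist of the potentially planar edges and the edges of the four triangular faces. It contains $R$, and it is crossing-free in $D$ by Lemma 4.3. So it is planar and 3-connected, and its faces are determined by the abstract graph. Each face of $G_p$ is a face of $R$ or one half of a facial 4-clique. It remains to pair the halves.

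**Lemma 4.5.** *Let $uv$ be an edge of a face $f$ of $R$. Suppose that the face of $G_p$ on the other side of $uv$ is a half $uvw$ of a facial 4-clique. Then $uw$ is crossed in $D$ if and only if the other face of $G_p$ at $uw$ is a triangle $uwz$ with $z\notin f$ and $vz\in E(G)\setminus E(G_p)$.*

*Proof.* If $uw$ is crossed, then $(u,v,w,z)$ is a facial 4-clique for some $z$. It shares only $u$ and $v$ with $f$, so the condition holds.

Conversely, suppose that the condition holds and $uw$ is uncrossed. Then $vw$ is crossed. The edge $vz$ is a clearly crossing diagonal of a facial 4-clique $(v,m,z,m')$. The set $N(v,z)$ has at most three elements and contains $u$, $w$, $m$ and $m'$. As $vw$ is crossed, $w\notin\{m,m'\}$, and therefore $u\in\{m,m'\}$. This clique is thus a face of $R$ at $uv$. Its diagonal at $v$ is not $vw$, so it is $f$, contradicting $z\notin f$. ∎

## 5 The Recognition and Embedding Algorithms

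**Theorem 2.** *It can be decided in $O(n)$ time whether a 1-plane graph on $n$ vertices is equivalent to a RAC drawing.*

**Theorem 3.** *It can be decided in $O(n^2)$ time whether a graph on $n$ vertices is an optimal RAC graph. If it is, a 1-plane embedding equivalent to a RAC drawing is found in the same time.*

By Theorem 2, the embedding is a certificate for a 1-planar RAC drawing. Together with the NP-hardness proved in [3], this gives the following.

**Corollary 5.1.** *Deciding whether a graph has a RAC drawing with at most one crossing per edge is NP-complete.*

Section 5.1 gives the algorithm for Theorem 3 and proves it correct. Section 5.2 proves Theorem 2 and the time bound.

### 5.1 Recognition Algorithm

Optimal RAC graphs with $5\le n\le7$ also have 1-plane RAC drawings (see Appendix B), as does $K_4$. So for $n<8$ we apply Theorem 1 to all 1-plane embeddings. For larger graphs we use Algorithm 1.

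**Algorithm 1** (Recognition of optimal RAC graphs).

1. Reject unless $G$ has $4n-10$ edges and is 7-degenerate.
2. Classify the edges as clearly crossing or potentially planar.
3. For every triangle $abc$ of $G$, compute $S$. Skip the triangle if $|S|>8$ or some three vertices of $S$ have more than ten common neighbors. Otherwise, let $W$ consist of $S$ and the vertices with three neighbors in $S$. For every choice of three further triangles in $G[W]$:
   - (a) Form $G_p$ and compute a plane embedding with outer face $abc$.
   - (b) Starting from the outer face, find the faces of $R$ one by one, using Lemma 4.5 to pair halves.
   - (c) Insert the missing diagonals. If the result is a 1-plane embedding of $G$ with an admissible frame, return it.

   If one of these steps fails, go on to the next choice.
4. Reject.

Every returned embedding is equivalent to a RAC drawing, by Theorem 1. Conversely, let $G$ be an optimal RAC graph with drawing $D$. Its subgraphs have average degree below eight, so it passes Step 1. By Lemma 4.4, some iteration chooses the outer triangle and the three inner triangles of $D$. In this iteration, $G_p$ receives its embedding from $D$, up to reflection. The dual of $R$ is connected, so Lemma 4.5 recovers all faces of $R$. The result is equivalent to $D$ and is accepted.

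### 5.2 Implementation

*Proof of Theorem 2.* We test admissibility for each connected component of the frame, which has $O(n)$ edges in total. Using a spanning tree of the dual, assign antisymmetric integers to the directed edges so that the counterclockwise sum around every bounded face is $1$. A cycle is then counterclockwise exactly if its sum is positive, and in that case the sum counts the enclosed faces.

Among four parallel edges, some 2-cycle violates (1), so we reject if they occur. Otherwise we list all 2-cycles and 3-cycles in linear time [7] and check each in constant time.

Now direct every kite edge so that its kite lies on the left. A 4-cycle violates admissibility exactly if it is a directed cycle of kite edges with sum at least $2$. For planar graphs, the algorithm of Chiba and Nishizeki [7] computes in linear time a collection of pairs $\{u,w\}$, each with a list of common neighbors, such that every 4-cycle consists of one pair and two vertices of its list.

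For each pair, maximize the sum over directed kite paths from $u$ to $w$ through the list, and likewise from $w$ to $u$. Reject if the two maxima add up to at least $2$. If both paths use the same middle vertex, they form two directed 2-cycles. These are clockwise, so the total is negative. The test is therefore exact. ∎

For Theorem 3, a degeneracy ordering is computed in linear time. As in [14], it yields constant-time adjacency tests, the at most $21n$ triangles of $G$, and the numbers $|N(u,v)|$ for all edges. For each triangle, the set $W$ has constant size and is found in $O(n)$ time. Steps 3(a)–(c) take $O(n)$ time by planarity testing [16] and Theorem 2. The total is $O(n^2)$, which completes the proof of Theorem 3.

## 6 Conclusions

With one crossing per edge, the existence of a RAC drawing with a given embedding depends only on the angle sums of short cycles. For optimal RAC graphs, counting common neighbors also finds the embedding.

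Three questions remain. Can the outer triangle be located quickly enough to make Theorem 3 linear? Does every 1-plane graph without bad cycles have a RAC drawing with rational coordinates? For fixed $k$, can RAC graphs with $4n-10-k$ edges be recognized in polynomial time?

## References

1. E. N. Argyriou, M. A. Bekos, A. Symvonis. The straight-line RAC drawing problem is NP-hard. *J. Graph Algorithms Appl.* 16 (2012).
2. C. Bachmaier, F. J. Brandenburg, K. Hanauer, D. Neuwirth, J. Reislhuber. NIC-planar graphs. *Discrete Appl. Math.* 232 (2017).
3. M. A. Bekos, W. Didimo, G. Liotta, S. Mehrabi, F. Montecchiani. On RAC drawings of 1-planar graphs. *Theor. Comput. Sci.* 689 (2017).
4. F. J. Brandenburg. Recognizing optimal 1-planar graphs in linear time. *Algorithmica* 80 (2018).
5. F. J. Brandenburg, W. Didimo, W. S. Evans, P. Kindermann, G. Liotta, F. Montecchiani. Recognizing and drawing IC-planar graphs. *Theor. Comput. Sci.* 636 (2016).
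6. G. R. Brightwell, E. R. Scheinerman. Representations of planar graphs. *SIAM J. Discrete Math.* 6 (1993).
7. N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14 (1985).
8. B. Chow, F. Luo. Combinatorial Ricci flows on surfaces. *J. Differential Geom.* 63 (2003).
9. H. R. Dehkordi, P. Eades. Every outer-1-plane graph has a right angle crossing drawing. *Int. J. Comput. Geom. Appl.* 22 (2012).
10. W. Didimo, P. Eades, G. Liotta. Drawing graphs with right angle crossings. *Theor. Comput. Sci.* 412 (2011).
11. W. Didimo, G. Liotta, F. Montecchiani. A survey on graph drawing beyond planarity. *ACM Comput. Surv.* 52 (2019).
12. V. Dujmović, J. Gudmundsson, P. Morin, T. Wolle. Notes on large angle crossing graphs. *Chicago J. Theor. Comput. Sci.* (2011).
13. P. Eades, G. Liotta. Right angle crossing graphs and 1-planarity. *Discrete Appl. Math.* 161 (2013).
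14. H. Förster, M. Kaufmann, C. N. Raftopoulou. Recognizing and embedding simple optimal 2-planar graphs. *Graph Drawing 2021*. arXiv:2108.00665.
15. S.-H. Hong, P. Eades, G. Liotta, S.-H. Poon. Fáry's theorem for 1-planar graphs. *COCOON 2012*.
16. J. Hopcroft, R. Tarjan. Efficient planarity testing. *J. ACM* 21 (1974).
17. M. Kaufmann, B. Klemz, K. Knorr, M. M. Reddy, F. Schröder, T. Ueckerdt. The density formula: one lemma to bound them all. *Graph Drawing 2024*.
18. A. Marden, B. Rodin. On Thurston's formulation and proof of Andreev's theorem. *Lecture Notes in Math.* 1435 (1990).
19. M. Schaefer. RAC-drawability is ∃ℝ-complete and related results. *J. Graph Algorithms Appl.* 27 (2023).
20. C. Thomassen. Rectilinear drawings of graphs. *J. Graph Theory* 12 (1988).
21. W. P. Thurston. *The Geometry and Topology of Three-Manifolds*, Chapter 13. Princeton lecture notes.

## A Omitted Proof from Section 3

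*Proof of Lemma 3.1.* Cut each inner quadrilateral along its diagonals. The resulting right triangles and the triangular faces are the *tiles*. The *corners* of a tile are its two or three vertices of the map.

*Monotonicity and limits.* In a triangular face $ijk$, let $c_i$ be the cosine of the weight opposite $i$, and define $c_j,c_k$ likewise. The angle $A$ at $i$ satisfies
$$\cos A=\frac{r_i^2+r_ir_jc_k+r_ir_kc_j-r_jr_kc_i}{\ell_{ij}\ell_{ik}} .$$
So $A$ is acute if $c_i=0$. The derivative of $\cos A$ with respect to $r_j$ is a positive multiple of
$$-r_ir_j(1-c_k^2)-r_ir_k(c_i+c_jc_k)-r_jr_k(c_j+c_ic_k).$$
This is at most zero, with equality only if $c_k=1$ and $c_i=c_j=0$. Hence $A$ is nondecreasing in $r_j$ and $r_k$, and strictly increasing in at least one of them. By scale invariance, it is strictly decreasing in $r_i$.

If only $r_i$ tends to zero, then $A\to\pi-\theta_{jk}$. If only $r_j$ and $r_k$ tend to zero, then $A\to0$. In a right tile with corners $i$ and $j$, the angle at $i$ is $\arctan(r_j/r_i)$.

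*The image of $\Theta$.* For $r\ne r'$, let $I=\{v:r'_v>r_v\}$. This is a nonempty proper set of vertices. When $r$ changes to $r'$, the total angle at $I$ strictly decreases in every tile with corners both in and outside $I$, and it is unchanged in all other tiles. The map is connected, so $\Theta$ is injective.

For a nonempty proper vertex set $J$, let $F(J)$ be the limit of $\sum_{v\in J}\Theta_v$ as the radii outside $J$ tend to zero. An inner face $f$ with all vertices in $J$ contributes $(|f|-2)\pi$ to $F(J)$. Every other inner face contributes the weights of its edges with both ends in $J$. By monotonicity, the image of $\Theta$ lies in the open convex subset $\Pi$ of the hyperplane given by
$$\sum_{v\in J}\Theta_v>F(J)\qquad\text{for all such }J. \tag{4}$$

The image is open, by invariance of domain. If $r$ tends to a boundary point of the simplex, let $J$ be the set of vertices whose radii have positive limits. Then (4) tends to equality for $J$. So the image is also closed in $\Pi$, and hence equals $\Pi$.

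*The inequalities.* It remains to check (4) for the desired angle sums. Both sides are additive over components, so assume that $J$ induces a connected subgraph $K$.

Give each side of an edge the *cost* $\pi-\theta$, except that the outer sides of $Z$ have cost $\pi$. Every cost is at least $\pi/2$. Euler's formula gives $2\pi|J|=4\pi+\sum_f(|f|-2)\pi$, where the sum is over all faces of $K$. Therefore the difference between the two sides of (4) is
$$\sum_f\bigl(\mathrm{cost}(f)-2\pi\bigr)+X,\qquad X=2\pi+\mathrm{cost}(f_0)-\sum_{v\in J\cap Z}(2\pi-\alpha_v).$$
Here $f_0$ is the outer face of $K$, and $f$ ranges over the bounded faces of $K$ that contain a vertex of the map.

Every term of the first sum is positive. For faces of length three or four this is condition 1, and for longer faces it is automatic. For $X$, note that by condition 2 a walk between opposite vertices of $Z$ has cost at least $\pi$. We distinguish five cases.

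- If $|J\cap Z|\le1$, then $X>0$.
- If $J\cap Z$ is an edge $uv$ of $Z$, then $f_0$ consists of the outer side of $uv$ and a walk between $u$ and $v$. If this walk has length one, then $X=\alpha_u+\alpha_v-\theta_{uv}>0$. Otherwise $X\ge\alpha_u+\alpha_v$.
- If $J\cap Z$ consists of two opposite vertices $u,w$, then $\mathrm{cost}(f_0)\ge2\pi$, so $X\ge\alpha_u+\alpha_w$.
- If $|Z|=4$ and $J$ misses exactly one vertex $s$ of $Z$, then $\mathrm{cost}(f_0)\ge3\pi$, so $X\ge\pi-\alpha_s>0$.
- If $Z\subseteq J$, then $X=0$, and the first sum is nonempty because $J$ is proper.

Thus (4) holds in all cases. ∎

## B Omitted Proof from Section 4

*Proof of Lemma 4.1.* We count over cells, in the spirit of [12, 17]. The argument needs only $n\ge5$.

A component with $k$ vertices has at most $4k-4$ edges, and at most $4k-7$ if $k\ge2$. So $G$ is connected. Let $h$ vertices lie on the boundary of the convex hull. Consecutive ones are adjacent, since otherwise we could add an uncrossed edge and exceed the bound $4n-10$ of [10].

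An *$(i,j)$-cell* has $i$ corners at vertices and $j$ corners at crossings. Its angles at vertices sum to $(i+j/2-2)\pi$. Over all cells, these angles sum to $(2n-h-2)\pi$, and their number is $2(4n-10)-h$. Defining the *excess* of a cell as $3i+2j-8$, we obtain
$$\sum_{\text{cells}}(3i+2j-8)=12-3h .$$
Angles at vertices are positive, so no excess is negative. The cells with excess at most three are as follows.

| Excess | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $(i,j)$ | $(2,1)$, $(0,4)$ | $(3,0)$, $(1,3)$ | $(2,2)$ | $(3,1)$, $(1,4)$ |

Call a piece of an edge between two consecutive crossings an *inner segment*. Starting from one, walk through opposite sides of $(0,4)$-cells in both directions. This proves:

$(\dagger)$ If there is an inner segment, then cells of positive excess contain two distinct sides of parallel inner segments.

If $h=4$, all excesses vanish. By $(\dagger)$, all cells are $(2,1)$-cells, so $D$ is 1-plane. The kite edges along the hull form a 4-cycle with four inner marks. By Theorem 1 it bounds a kite, so $n=4$. Hence $h=3$, and the total excess is three.

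Two hull edges cannot both lie on $(2,1)$-cells. The four acute angles of these cells would sum to $\pi$, while filling only part of the three angles of the hull. So two hull edges lie on cells of positive excess.

These two cells are distinct. A common cell would be a $(3,0)$-cell, giving $n=3$, or a $(3,1)$-cell, whose angle at the crossing would exceed $\pi$. Thus one is a $(3,0)$-cell, and the other is a $(3,0)$-cell or a $(2,2)$-cell.

A $(2,2)$-cell on a hull edge has exactly one inner segment and uses up the remaining excess, contradicting $(\dagger)$. So both are $(3,0)$-cells, and exactly one further cell has excess one. It is not a $(1,3)$-cell, whose two inner segments are perpendicular, again by $(\dagger)$.

Hence there are three $(3,0)$-cells and no inner segments, and all other cells are $(2,1)$-cells. The four cells around each crossing form an orthodiagonal quadrilateral with uncrossed sides. All inner faces of $R$ are convex and its outer face is a triangle. Any two faces therefore meet in at most one vertex or one edge, so $R$ is 3-connected. ∎
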